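\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assume}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\mk}{\mathbb K}
\newcommand{\h}{\mathcal H}
\newcommand{\lt}{{\mathcal L^2}}
\newcommand{\wot}{{W^{\alpha,2}}}
\newcommand{\hs}{{\mathrm{HS}}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tx}{\widetilde x}
\newcommand{\risk}{\mathcal E^*(\widehat A,\widehat\beta)}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title{A Short Proof of the Excess Risk Bound for\\
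Functional Linear Regression with Mixed Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the excess risk bound of Wang, Zhao, Yu and Willett
for regressing a discretely observed curve on another such curve and a
high-dimensional vector. The only probabilistic tool is Bernstein's inequality
for a sample mean in a Hilbert space, whose proof we include. No covering,
peeling or restricted eigenvalue theorem is needed, because the constraints
defining the estimator let its penalty absorb the sampling error of the
high-dimensional design. For curves of Sobolev smoothness $\alpha>1/2$ observed
at $n$ points, our discretization error is $n^{-2\min(\alpha,1)}$. This implies
the published bound for all $\alpha\le5/2$, under fewer assumptions. For every
$\alpha>5/2$, we show that the published discretization error
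$n^{-\alpha+1/2}$ is incorrect and that $n^{-2}$ is the right order.
\end{abstract}

\noindent\textbf{Keywords:} functional regression, group Lasso, effective
dimension, discretization error.

\section{Introduction}

Many prediction problems have a curve as the response, and both a curve and a
long list of scalars as predictors. \citet{wzyw} describe such data by the model
\begin{equation}\label{eq:model}
Y_t(r)=\int_0^1A^*(r,s)X_t(s)\dint s+\sum_{l=1}^p\beta_l^*(r)Z_{tl}+\epsilon_t(r),
\qquad r\in[0,1],
\end{equation}
with independent and identically distributed (i.i.d.)\ triples
$(X_t,Z_t,\epsilon_t)$, $t=1,\ldots,T$. At most $\fs$ of the functions
$\beta_l^*$ are nonzero, and each curve is recorded at $n$ or more points.
Their main theorem concerns a least squares estimator with smoothness
constraints and a group Lasso penalty. It asserts that, with probability at
least $1-8T^{-4}$, the excess prediction risk satisfies
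\begin{equation}\label{eq:published}
\risk\le C\log(T)\Big\{\delta_T+\frac{\fs\log(p\vee T)}T+n^{-\alpha+1/2}\Big\},
\qquad \delta_T=T^{-2\nu/(2\nu+1)}.
\end{equation}
Here $\alpha>1/2$ is a Sobolev index and $\nu>1/2$ is an eigenvalue decay
exponent, called $r$ in their paper. Our aim is to obtain this result directly
from bounds on sample means.

\subsection{Literature review}

The proof in \citet{wzyw} rests on two deviation bounds that are uniform over a
ball of a reproducing kernel Hilbert space (RKHS). Each is obtained by spectral
truncation, covering and peeling. That proof also uses the restricted
eigenvalue theorem of \citet{rwy}, and separate tail bounds for
cross-covariances and for Sobolev norms of sample paths. We know of no other
proof. The closest result is that of \citet{lv}, who obtain the first two rates
in \eqref{eq:published} by empirical process methods, for a doubly penalized
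estimator with scalar responses and fully observed curves.

Without the vector covariate, the rate $\delta_T$ is due to \citet{caiyuan};
see \citet{lian} for functional responses. It can be reached with the effective
dimension method of \citet{cdv}, in which the error of a sample covariance is
multiplied on one side by a regularized inverse square root of the covariance
\citep[see also][]{lgz}. We borrow this device. \citet{zhanglei} apply it to
mixed predictors, and theirs is the closest work in terms of tools. They assume
$p\le T$ and independence of the two covariates, and do not use sparsity.
\citet{liushi} apply operator methods to discretely observed curves by
representing a Riemann sum as an element of a Hilbert space, as we do.

Our treatment of the vector covariate also has precedents. \citet{gr} control
the quadratic risk on an $\ell_1$ ball through the largest entry of the
covariance error. \citet{lw} use an $\ell_1$ side constraint to absorb a
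squared $\ell_1$ norm into the penalty. Taking curvature from the population
risk, and charging the sampling error to the penalty, is the usual approach to
the Lasso with Lipschitz losses \citep{vdg}. Finally, the concentration
argument is that of \citet{pinelis}, and the approximation argument is the
standard rescaling to a reference cell \citep[e.g.][]{ds}.

\subsection{Main contributions}

Firstly, we show that these elementary devices suffice for the whole theorem.
We split the excess loss into three terms so that the Cauchy--Schwarz
inequality bounds each sampling error by means of sample averages that do not
involve the estimator. Noise, design and discretization are handled together;
see Remark~\ref{rem:idea}.

Secondly, the argument gives a sharper statement. The factor $\log T$
disappears from the last two terms of \eqref{eq:published}, and from the first
as well at a fixed confidence level. No relation among $T$, $n$, $p$ and $\fs$
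is required.

Thirdly, we determine the values of $\alpha$ for which \eqref{eq:published} is
true. It holds for $1/2<\alpha\le5/2$. For every larger $\alpha$ it is false as
stated, and we prove it with the necessary correction, namely $n^{-2}$ as the
last term.

Section~\ref{sec:background} sets up the operators we use,
Section~\ref{sec:main} states the results and Section~\ref{sec:conclusion}
discusses the scope of the method. Appendices~\ref{app:main}--\ref{app:sobolev}
contain the complete proof of the upper bound. Appendix~\ref{app:lower} contains
the counterexample.

\subsection*{Notation}

All Hilbert spaces are real and separable. An unadorned $\|\cdot\|$ is the norm
of the Hilbert space containing its argument. The operator
$v\otimes w\colon f\mapsto\lb w,f\rb v$ has Hilbert--Schmidt norm
$\|v\otimes w\|_\hs=\|v\|\|w\|$, and $B^\top$ is the adjoint of $B$. We write
$\lt$ and $\wot$ for the Lebesgue and Sobolev spaces on $[0,1]$.

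A generic observation is written without the index $t$. For a function $F$ of
one observation, $P_TF$ is its sample mean, $PF$ is its expectation over a new
observation with any estimator held fixed, and $\D F=PF-P_TF$.

The relation $a\lesssim b$ means $a\le Cb$ for a \emph{model constant} $C$.
Such a constant may depend only on the quantities
$\alpha,\nu,C_\xi,C_A,C_\beta,C_\epsilon,c_z,C_z,C_d$ and $\E\|X\|_\wot^2$
introduced below, and on the norms of the inclusions in
Assumption~\ref{as:sampling}(b).

\section{Background}\label{sec:background}

\subsection{Reproducing kernel Hilbert spaces}

Let $\h$ and $\h_\beta$ be the RKHSs of continuous kernels $\mk$ and
$\mk_\beta$ on $[0,1]$, and let $J\colon\h\to\lt$ be the inclusion. We
represent the functional covariate by $x=J^\top X\in\h$, so that
\[
\lb f,x\rb=\int_0^1f(s)X(s)\dint s,\qquad f\in\h.
\]
Let $\Sigma_X$ be the covariance operator of $X$ on $\lt$, let
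$L_\mk=JJ^\top$ be the integral operator of $\mk$, and let
$\xi_1\ge\xi_2\ge\cdots$ be the eigenvalues of
$L_\mk^{1/2}\Sigma_XL_\mk^{1/2}$. The covariance operator
$\Sigma=J^\top\Sigma_XJ$ of $x$ has the same nonzero eigenvalues, since both
operators share theirs with $\Sigma_X^{1/2}L_\mk\Sigma_X^{1/2}$.

\subsection{Bivariate functions and sampling operators}

A Hilbert--Schmidt operator $A$ on $\h$ is identified with the bivariate
function determined by $(Af)(r)=\lb A(r,\cdot),f\rb$. In particular, the
integral in \eqref{eq:model} is $(A^*x_t)(r)$.

The curve $X$ is observed at $0\le s_1<\cdots<s_{n_1}=1$ and the curve $Y$ at
$0\le r_1<\cdots<r_{n_2}=1$. Put $s_0=r_0=0$ and $n=n_1\wedge n_2$. With the
weights $w_s(i)=(n_1+1)(s_i-s_{i-1})$ and $w_r(j)=(n_2+1)(r_j-r_{j-1})$, define
\[
\tx=\frac1{n_1}\sum_{i=1}^{n_1}w_s(i)X(s_i)\mk(s_i,\cdot)\in\h,
\qquad
Rg=\Big(\sqrt{w_r(j)/n_2}\;g(r_j)\Big)_{j=1}^{n_2}\in\R^{n_2}.
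\]
Then $(A\tx)(r)=n_1^{-1}\sum_iw_s(i)A(r,s_i)X(s_i)$ is a Riemann sum for
$(Ax)(r)$. Since $\sum_jw_r(j)/n_2\le2$, we have $\|Rg\|^2\le2\|g\|_\infty^2$.

\section{Main results}\label{sec:main}

\subsection{The constrained/penalized estimator}

In this notation, the estimator $(\widehat A,\widehat\beta)$ of \citet{wzyw} is
any minimizer of
\begin{equation}\label{eq:estimator}
P_T\Big\|RY-RA\tx-\sum_{l=1}^pZ_lR\beta_l\Big\|^2+\lambda\sum_{l=1}^p\|R\beta_l\|
\end{equation}
subject to
\begin{equation}\label{eq:constraints}
\|A\|_\hs^2\le C_A,\qquad\sum_{l=1}^p\|\beta_l\|_{\h_\beta}\le C_\beta,
\end{equation}
where $C_A$ and $C_\beta$ are fixed constants.

\subsection{Model assumptions}

We work under the assumptions of \citet{wzyw}, leaving out their sample size
conditions $T\ge C_{\mathrm{snr}}\fs\log(p\vee T)$ and $T\gtrsim\log n$.

\begin{assume}[Coefficient functions]\label{as:coef}
The pair $(A^*,\beta^*)$ satisfies \eqref{eq:constraints}, and $\beta^*_l=0$
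for all $l$ outside a set $S$ of size $\fs$.
\end{assume}

\begin{assume}[Covariates]\label{as:cov}\leavevmode
\begin{itemize}
\item[(a)] $\epsilon$ is a centered Gaussian process, independent of $(X,Z)$,
with $\sup_r\E\epsilon(r)^2\le C_\epsilon$.
\item[(b)] $X$ is a centered Gaussian process with $\E\|X\|_\lt^2<\infty$.
\item[(c)] $Z\sim\mathcal N(0,\Sigma_Z)$, and the eigenvalues of $\Sigma_Z$ lie
in $[c_z,C_z]$, where $c_z>0$.
\item[(d)] $\E(\lb f,x\rb Z^\top v)\le
\frac34\{\E\lb f,x\rb^2\;\E(Z^\top v)^2\}^{1/2}$ for all $f\in\h$ and $v\in\R^p$.
\end{itemize}
\end{assume}

The pair $(X,Z)$ need not be jointly Gaussian.

\begin{assume}[Sampling scheme]\label{as:sampling}\leavevmode
\begin{itemize}
\item[(a)] $\max_i(s_i-s_{i-1})\le C_d/n_1$ and $\max_j(r_j-r_{j-1})\le C_d/n_2$.
\item[(b)] For some $\alpha>1/2$, both $\h$ and $\h_\beta$ are contained in
$\wot$, and $\E\|X\|_\wot^2<\infty$.
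\end{itemize}
\end{assume}

The inclusions in (b) are bounded, by the closed graph theorem. By the Sobolev
embedding recalled in Appendix~\ref{app:sobolev}, the map $R$ therefore has
norm $\lesssim1$ on both $\h$ and $\h_\beta$.

\subsection{Theoretical guarantees}

\begin{definition}[Excess prediction risk]
With $\Delta_A=\widehat A-A^*$ and $\Delta_l=\widehat\beta_l-\beta^*_l$, let
\[
\risk=P\Big\|\Delta_Ax+\sum_{l=1}^pZ_l\Delta_l\Big\|_\lt^2.
\]
\end{definition}

By Assumption~\ref{as:cov}(a), this is the increase in integrated squared
prediction error caused by using $(\widehat A,\widehat\beta)$ in place of
$(A^*,\beta^*)$.

\subsubsection*{Upper bounds}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:coef}--\ref{as:sampling} hold, and let
$\xi_k\le C_\xi k^{-2\nu}$ for all $k$, where $\nu>1/2$. Take
$\lambda=C_\lambda\sqrt{\log(p\vee T)/T}$, with $C_\lambda$ at least a
sufficiently large model constant. Let $T\ge2$ and $1\le u\le4\log T$. Then,
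with probability at least $1-2e^{-u}-4T^{-4}$, every minimizer satisfies
\[
\risk\lesssim u\,\delta_T+C_\lambda^2\,\frac{\fs\log(p\vee T)}T+n^{-2(\alpha\wedge1)}.
\]
\end{theorem}

\begin{corollary}[The bound of Wang, Zhao, Yu and Willett]\label{cor:published}
In the setting of Theorem~\ref{thm:main}, fix $C_\lambda$. If $\alpha\le5/2$,
then \eqref{eq:published} holds with probability at least $1-6T^{-4}$. The same
is true for every $\alpha>5/2$ when $n\ge\sqrt T$.
\end{corollary}

To see this, take $u=4\log T$. In the first case
$2(\alpha\wedge1)\ge\alpha-1/2$, and in the second $n^{-2}\le\delta_T$.

\begin{remark}[Why sample means suffice]\label{rem:idea}
Put $\tau=\sqrt{\log(p\vee T)/T}$ and suppose that $\tau\le1$. The entries of
the sample covariance of $Z$ have errors of order at most $\tau$, so its
quadratic form at $v$ has error of order at most $\tau\|v\|_1^2$. Comparing
this with $\|v\|_2^2$ on the usual Lasso cone would require $\fs\tau$ to be
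small, which is too restrictive. However, \eqref{eq:constraints} bounds the
$\ell_1$ norm of the estimation error. Hence
$\tau\|v\|_1^2\lesssim\tau\|v\|_1$, and the penalty absorbs this term just as
it absorbs the noise. Similarly, the bound on $\|A\|_\hs$ lets us treat one
factor of the quadratic term in $\Delta_A$ as additional noise.
\end{remark}

\subsubsection*{Lower bounds}

The restriction on $\alpha$ in Corollary~\ref{cor:published} comes from the
estimator itself: its Riemann sum has a bias of order $1/n$ even for very
smooth curves.

\begin{proposition}\label{prop:lower}
For every $\alpha>1/2$ there is a model with $p=\fs=1$, not depending on $n$ or
$T$, that satisfies Assumptions~\ref{as:coef}--\ref{as:sampling}, has
$\xi_k=k^{-2\nu}$ for some $\nu>1/2$, and has the following property. Let
$s_i=r_i=i/n$, $T=n^5$ and $\lambda\ge0$. For all large $n$, with probability
at least $1-2T^{-4}$, every minimizer satisfies $\risk\ge1/(4n^2)$.
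\end{proposition}

For large $n$, this example also meets both sample size conditions of
\citet{wzyw}. If $\alpha>5/2$, the right-hand side of \eqref{eq:published} is
$o(n^{-2})$ here, so \eqref{eq:published} fails for every constant $C$. The
step of the original proof that is responsible is the use of a H\"older
condition with exponent $\alpha-1/2$, which only constant functions satisfy
when that exponent exceeds one. By Corollary~\ref{cor:published}, the upper
bound for densely observed curves is unaffected.

\subsection{Extension to functional responses with measurement errors}

The same proof covers the setting of \citet[Section~3.4]{wzyw}.

\begin{corollary}\label{cor:errors}
Replace $Y_t(r_j)$ in \eqref{eq:estimator} by $Y_t(r_j)+\mathfrak E_{tj}$,
where the $\mathfrak E_{tj}$ are i.i.d., centered, sub-Gaussian and independent
of all other variables. Then Theorem~\ref{thm:main} and
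Corollary~\ref{cor:published} remain true, with constants that also depend on
the sub-Gaussian norm of $\mathfrak E_{11}$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The excess risk bound for \eqref{eq:estimator} follows from one concentration
inequality and one approximation inequality. The argument depends on the fixed
radii in \eqref{eq:constraints}, which are part of the original theorem, and
our threshold for $C_\lambda$ depends on both of them. We make no claim about
unconstrained estimators. Proposition~\ref{prop:lower} is likewise specific to
\eqref{eq:estimator}, and does not exclude a smaller discretization error under
a higher-order quadrature rule.

\appendix
\section*{Appendices}

Write $h=n^{-(\alpha\wedge1)}$ and $\tau=\sqrt{\log(p\vee T)/T}$. The main
proof uses two lemmas. Lemma~\ref{lem:mean} is Bernstein's inequality for a
product of two Gaussian elements. Lemma~\ref{lem:grid} gives the two
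discretization bounds
\begin{equation}\label{eq:grid}
P\|\tx-x\|^2\lesssim h^2,\qquad
\|g\|_\lt\lesssim\|Rg\|+h\|g\|_\wot\quad(g\in\wot).
\end{equation}

\section{Proofs of the upper bounds}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e=RA^*(x-\tx)$ and $\eta=R\epsilon+e$, so that
$RY=RA^*\tx+\sum_lZ_lR\beta_l^*+\eta$. For any minimizer, put
\[
M=R\Delta_A,\qquad d_l=R\Delta_l,\qquad|d|_1=\sum_l\|d_l\|,\qquad
a=M\tx,\qquad b=\sum_lZ_ld_l.
\]
The constraints \eqref{eq:constraints} give
\begin{equation}\label{eq:bounded}
\|M\|_\hs\lesssim1,\qquad|d|_1\lesssim1.
\end{equation}
We will bound $\rho^2=P\|Mx\|^2+P\|b\|^2$.

\medskip\noindent\textbf{Step 1: the basic inequality.}
The excess loss at one observation is
\begin{equation}\label{eq:split}
\ell=\|\eta-a-b\|^2-\|\eta\|^2=\lb a,a-2\eta\rb+2\lb b,a-\eta\rb+\|b\|^2.
\end{equation}
Compare the values of \eqref{eq:estimator} at $(\widehat A,\widehat\beta)$ and
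$(A^*,\beta^*)$. The triangle inequality and the bound
$c_z\sum_l\|d_l\|^2\le P\|b\|^2\le\rho^2$ give
\begin{equation}\label{eq:basic}
P_T\ell\le\lambda\sum_{l\in S}\|d_l\|-\lambda\sum_{l\notin S}\|d_l\|
\le2\lambda\sqrt{\fs/c_z}\,\rho-\lambda|d|_1.
\end{equation}

\medskip\noindent\textbf{Step 2: the population loss.}
Each coordinate of $Mx$ has the form $\lb f,x\rb$, and each coordinate of $-b$
has the form $Z^\top v$. Summing Assumption~\ref{as:cov}(d) over coordinates
gives $-2P\lb Mx,b\rb\le\frac34\rho^2$, so $P\|Mx+b\|^2\ge\rho^2/4$. The noise
$\epsilon$ is centered and independent of $(X,Z)$, and
$a-e=Mx+R\widehat A(\tx-x)$. Therefore, by \eqref{eq:grid},
\begin{equation}\label{eq:population}
P\ell=P\|a+b-e\|^2-P\|e\|^2\ge\tfrac12P\|Mx+b\|^2-Ch^2\ge\tfrac18\rho^2-Ch^2.
\end{equation}

\medskip\noindent\textbf{Step 3: the sampling error.}
Suppose that $\tau\le1$; Step~5 treats the other case. Consider the centered
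Gaussian elements
\[
U=(\Sigma+\delta_TI)^{-1/2}\tx\in\h,\qquad V=(\tx,\eta)\in\h\times\R^{n_2},
\]
which do not involve the estimator. By \eqref{eq:grid}, we have
$P\|V\|^2\lesssim1$ and
\[
P\|U\|^2\lesssim\sum_k\frac{\xi_k}{\xi_k+\delta_T}+\frac{h^2}{\delta_T}
\lesssim T\delta_T+\frac{h^2}{\delta_T},
\]
where the sum is split at $k=\delta_T^{-1/(2\nu)}=T\delta_T$. Put
$\kappa^2=u\delta_T+h^2$. Since
$u\le4\log T\lesssim T^{1/(2\nu+1)}=T\delta_T$, we get
$(u/T)P\|U\|^2\lesssim\kappa^2$. Lemma~\ref{lem:mean} now gives
\begin{equation}\label{eq:event}
\|\D(V\otimes U)\|_\hs\lesssim\kappa,\qquad
\max_l\|\D(Z_lV)\|\lesssim\tau,\qquad
\max_{k,l}|\D(Z_kZ_l)|\lesssim\tau.
\end{equation}
Here we take $z=u/T\lesssim1$ for the first mean and $z=6\tau^2$ for the other
$p+p^2$ means. The total failure probability is at most
$2e^{-u}+4p^2(p\vee T)^{-6}\le2e^{-u}+4T^{-4}$.

Work on the event \eqref{eq:event}. We have $a=GU$ for
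$G=M(\Sigma+\delta_TI)^{1/2}$, and
\[
\|G\|_\hs^2=P\|Mx\|^2+\delta_T\|M\|_\hs^2\lesssim\rho^2+\kappa^2.
\]
For $j=1,2$ we also have $a-j\eta=B_jV$, where $B_j(f,y)=Mf-jy$ has operator
norm $\lesssim1$ by \eqref{eq:bounded}. Apply the Cauchy--Schwarz inequality to
the three terms of \eqref{eq:split}:
\begin{align*}
\D\lb a,a-2\eta\rb&=\lb G,\,B_2\D(V\otimes U)\rb_\hs\lesssim\kappa(\rho+\kappa),\\
\D\lb b,a-\eta\rb&=\sum_l\lb d_l,\,B_1\D(Z_lV)\rb\lesssim\tau|d|_1,\\
\D\|b\|^2&=\sum_{k,l}\lb d_k,d_l\rb\,\D(Z_kZ_l)\lesssim\tau|d|_1^2\lesssim\tau|d|_1.
\end{align*}
The last inequality is \eqref{eq:bounded} again. Thus, for a model constant $C_0$,
\begin{equation}\label{eq:deviation}
\D\ell\le C_0\kappa(\rho+\kappa)+C_0\tau|d|_1.
\end{equation}

\medskip\noindent\textbf{Step 4: the excess risk.}
Let $C_\lambda\ge C_0$. Insert \eqref{eq:basic}, \eqref{eq:population} and
\eqref{eq:deviation} into $P\ell=P_T\ell+\D\ell$. The terms containing $|d|_1$
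have a nonpositive sum, so
$\rho^2\lesssim(\kappa+\lambda\sqrt\fs)\rho+\kappa^2$. Hence
$\rho^2\lesssim\kappa^2+\fs\lambda^2$.

Let $g=\Delta_Ax+\sum_lZ_l\Delta_l$, so that $Rg=Mx+b$. Minkowski's inequality
and \eqref{eq:constraints} give
\[
(P\|g\|_\wot^2)^{1/2}\lesssim\|\Delta_A\|_\hs(P\|x\|^2)^{1/2}
+\sqrt{C_z}\sum_l\|\Delta_l\|_{\h_\beta}\lesssim1.
\]
The second bound in \eqref{eq:grid} now yields the claim:
\[
\risk=P\|g\|_\lt^2\lesssim\rho^2+h^2\lesssim u\delta_T+\fs\lambda^2+h^2.
\]

\medskip\noindent\textbf{Step 5: the case $\tau>1$.}
Under the sample size condition of \citet{wzyw}, this case arises only when
$\fs=0$. The first bound in \eqref{eq:event} is unchanged. In place of the
other two, apply Lemma~\ref{lem:mean} to each $Z_l^2$ with $z=6\tau^2$, and to
$\|V\|^2$ with $z=4\log(T)/T$. Outside an event of probability $4T^{-4}$, we get
$\max_lP_TZ_l^2\lesssim\tau^2$ and $P_T\|V\|^2\lesssim1$. The second bound in
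\eqref{eq:event} follows by Cauchy--Schwarz. The third is not needed, because
$\D\|b\|^2\le P\|b\|^2\le C_z|d|_1^2\lesssim\tau|d|_1$. So \eqref{eq:deviation}
still holds and Step~4 applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:errors}]
The vector $\eta$ gains the term
$\eta'=(\sqrt{w_r(j)/n_2}\,\mathfrak E_j)_{j}$, which is centered and
independent of $(X,Z)$. Steps~1 and~2 are therefore unchanged. In the
terminology of Appendix~\ref{app:deviation}, sub-Gaussianity means that the
$\mathfrak E_j$ are $\sigma$-light for some $\sigma$. Minkowski's inequality
applied to $\|\eta'\|^2$ shows that $\eta'$ is $\sqrt2\sigma$-light. A second
application shows that $V$ is $(C+\sqrt2\sigma)$-light, which is all that the
remaining steps use.
\end{proof}

\section{Deviation bounds}\label{app:deviation}

Call a random element $U$ of a Hilbert space \emph{$\sigma$-light} if
$\E\|U\|^{2m}\le m!\,\sigma^{2m}$ for all integers $m\ge1$.

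\begin{lemma}\label{lem:mean}
A centered Gaussian element $U$ is $\sigma$-light with $\sigma^2=2\E\|U\|^2$.
If $U$ is $\sigma$-light and $V$ is $\sigma'$-light, with any joint law, then
for $T$ i.i.d.\ copies of $(U,V)$ and any $z>0$,
\[
\mathbb P\big\{\|\D(V\otimes U)\|_\hs>6\sigma\sigma'(\sqrt z\vee z)\big\}\le2e^{-Tz}.
\]
\end{lemma}

\begin{proof}
In the Gaussian case, $\|U\|^2=\sum_kc_kg_k^2$ with standard normal $g_k$ and
$c_k\ge0$. Minkowski's inequality and $\E g_k^{2m}\le2^mm!$ give the first claim.

For the second, assume $\sigma\sigma'>0$ and put
$W=\{V\otimes U-\E(V\otimes U)\}/(2\sigma\sigma')$, a centered element of the
Hilbert space of Hilbert--Schmidt operators. The Cauchy--Schwarz and Minkowski
inequalities give $\E\|W\|^m\le m!$. For $0<\theta\le1/2$, it follows that
\[
\E(e^{\theta\|W\|}-1-\theta\|W\|)\le\sum_{m\ge2}\theta^m\le2\theta^2.
\]
We now repeat the argument of \citet[Theorems~3.1 and~3.2]{pinelis}. Fix $v$
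and $w\ne0$. The function $N(t)=\|v+tw\|$ is convex, and $F=\cosh N$ is smooth.
For $t\ge0$ with $N(t)>0$, that is, for all but at most one $t\ge0$,
\[
F''=N'^2\cosh N+N''\sinh N\le(N'^2+NN'')F=\|w\|^2F\le\|w\|^2e^{t\|w\|}F(0).
\]
Hence $F(1)\le F(0)+F'(0)+F(0)(e^{\|w\|}-1-\|w\|)$. As $F'(0)$ is linear in
$w$, we obtain $\E\cosh\|v+\theta W\|\le(1+2\theta^2)\cosh\|v\|$. Iterating over
the $T$ copies and using Markov's inequality gives
\[
\mathbb P(\|P_TW\|>y)\le2\exp\{T(2\theta^2-\theta y)\}.
\]
Take $\theta=(\sqrt z\wedge1)/2$ and $y=3(\sqrt z\vee z)$, for which
$2\theta^2\le z/2$ and $\theta y=3z/2$.
\end{proof}

\section{Properties of Sobolev spaces}\label{app:sobolev}

Let $\gamma=\alpha\wedge1$. For an interval $I$, put
\[
[g]_I^2=\iint_{I\times I}\frac{|g(s)-g(s')|^2}{|s-s'|^{1+2\gamma}}\dint s\dint s'
\quad\text{if }\gamma<1,\qquad
[g]_I^2=\int_Ig'(s)^2\dint s\quad\text{if }\gamma=1.
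\]
The squared norm of $W^{\gamma,2}$ is $\|g\|_\lt^2+[g]_{[0,1]}^2$. We use the
Sobolev embedding theorem in the following form: since $1/2<\gamma\le\alpha$,
the inclusions $\wot\subset W^{\gamma,2}\subset C[0,1]$ are bounded
\citep[see][Sections~2 and~8]{dpv}.

\begin{lemma}\label{lem:grid}
Under Assumption~\ref{as:sampling}, both bounds in \eqref{eq:grid} hold.
\end{lemma}

\begin{proof}
We have $\|g-\int_0^1g\|_\lt^2=\frac12\iint|g(s)-g(s')|^2\dint s\dint s'
\le[g]_{[0,1]}^2$. The embedding, applied to $g-\int_0^1g$, therefore bounds the
oscillation of $g$ by $C[g]_{[0,1]}$. Rescaling to an interval $I$ gives
\[
\sup_{s,s'\in I}|g(s)-g(s')|^2\lesssim|I|^{2\gamma-1}[g]_I^2.
\]
For either grid, let $\bar g$ be the step function that agrees with $g$ at the
right endpoint of each cell. Summing over the cells,
\begin{equation}\label{eq:step}
\|g-\bar g\|_\lt^2\lesssim\sum_I|I|^{2\gamma}[g]_I^2\lesssim h^2\|g\|_\wot^2.
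\end{equation}
On the grid $\{r_j\}$ we have $\|Rg\|^2=(1+1/n_2)\|\bar g\|_\lt^2$, so
\eqref{eq:step} gives the second bound. On the grid $\{s_i\}$ we have
$\lb f,\tx\rb=(1+1/n_1)\int_0^1\bar f\bar X$. For $f\in\h$ with $\|f\|\le1$,
\eqref{eq:step} then gives
\[
|\lb f,\tx-x\rb|\le\|f-\bar f\|_\lt\|X\|_\infty+\|f\|_\infty\|X-\bar X\|_\lt
+\frac{\|f\|_\infty\|X\|_\infty}{n_1}\lesssim h\|X\|_\wot.
\]
Thus $\|\tx-x\|\lesssim h\|X\|_\wot$, which implies the first bound.
\end{proof}

\section{Proof of the lower bound result}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\textbf{Step 1: the model.}
Let $m=\lceil\alpha\rceil$. Let $\phi_1$ be smooth, nondecreasing and zero on
$[0,1/2]$. For $k\ge2$, let $\phi_k$ be a fixed smooth nonnegative bump,
translated and dilated from $(0,1)$ to $(1/(k+1),1/k)$. Normalize all of these
functions in $\lt$. They have disjoint supports, and
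$\|\phi_k\|_{W^{m,2}}=O(k^{2m})$. With $\mu_k=k^{-4m-2}$ and independent
standard normal variables $Z,g_1,g_2,\ldots$, set
\[
\mk(r,s)=\mk_\beta(r,s)=\sum_k\mu_k\phi_k(r)\phi_k(s),\qquad
X=\sum_k\sqrt{\mu_k}\,g_k\phi_k,\qquad A^*(r,s)=\phi_1(r)\phi_1(s).
\]
Take $\beta^*=0$, $S=\{1\}$, $C_A=C_\beta=1$ and any noise allowed by
Assumption~\ref{as:cov}(a). Since $\sum_k\mu_k\|\phi_k\|_{W^{m,2}}^2<\infty$,
the kernel is continuous and Assumption~\ref{as:sampling}(b) holds. The other
assumptions are immediate, and $\xi_k=\mu_k^2$, so $\nu=4m+2$.

\medskip\noindent\textbf{Step 2: the bias.}
As $\phi_1^2$ is nondecreasing, its right Riemann sum is at least its integral.
Hence
\[
q=\|R\phi_1\|^2=\frac{n+1}{n^2}\sum_{i=1}^n\phi_1(i/n)^2\ge1+\frac1n.
\]
The coefficient of $g_1$ is $\phi_1$ in $x$ and $q\phi_1$ in $\tx$. Also,
$A^*x=g_1\phi_1=A^*\tx/q$. Thus $RY=R(A^*/q)\tx+R\epsilon$, and the pair
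$(A^*/q,0)$ satisfies \eqref{eq:constraints}.

\medskip\noindent\textbf{Step 3: every minimizer inherits the bias.}
Put $F=R(\widehat A-A^*/q)\tx+ZR\widehat\beta$. Comparison with $(A^*/q,0)$
gives $P_T\lb F,F-2R\epsilon\rb\le0$. The centered Gaussian element
$V=(\tx,Z,R\epsilon)$ has $P\|V\|^2\lesssim1$. By \eqref{eq:constraints}, we can
write $F=BV$ and $F-2R\epsilon=B'V$, with $\|B\|_\hs\lesssim1$ and $B'$ of
operator norm $\lesssim1$. By Lemma~\ref{lem:mean}, with probability at least
$1-2T^{-4}$,
\[
P\|F\|^2\le\D\lb F,F-2R\epsilon\rb=\lb B,B'\D(V\otimes V)\rb_\hs
\lesssim\sqrt{\log(T)/T}=o(n^{-2}).
\]
Like every element of $\h$, the function $\widehat A\phi_1$ equals $c\phi_1$ on
$(1/2,1]$ for some number $c$. Keeping only the contribution of $g_1$, which is
independent of the other variables, we find
\[
P\|F\|^2\ge\|R(q\widehat A\phi_1-\phi_1)\|^2\ge(qc-1)^2,\qquad
\risk\ge\|\widehat A\phi_1-\phi_1\|_\lt^2\ge(1-c)^2.
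\]
The first inequality gives $c\le n/(n+1)+o(1/n)$. The second then gives
$\risk\ge1/(4n^2)$ for large $n$.
\end{proof}

The example does not rely on the factor $n+1$ in the weights. If that factor is
replaced by $n$, then $q=1+\phi_1(1)^2/(2n)+O(n^{-2})$. Since
$\phi_1(1)^2>2$, we still have $q\ge1+1/n$ for large $n$, and the rest of the
proof is unchanged.

\end{document}
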